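\documentclass{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{tikz-cd}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rC}{\widetilde{C}^*}
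\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sms}{\smallsmile}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Passing from disjointness to homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Geometric cochains, intersection product, homotopy type, realization of cochain maps, $E_\infty$-algebras}

\begin{abstract}
We show that an additive map from the integral cochains of a simply connected closed manifold to those of another manifold comes from a continuous map exactly when it preserves the unit and the possibility of making families of cycles pairwise disjoint. It follows that the integral homotopy type of a simply connected closed manifold is determined by its cochain complex, with no products, together with the answers to yes-or-no questions about disjointness.
\end{abstract}

\maketitle
\tableofcontents

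\section{Introduction} \label{S: intro}

The oldest use of the intersection product is to show that two cycles cannot be pulled apart.
One of the oldest uses of the cup product is to show that a homomorphism between cohomology groups is not induced by any map.
For the second problem the cup product is only the first obstruction. It is followed by Steenrod operations, Massey products, and operations of ever higher order \cite{Ste72}.
Mandell \cite{Man01, Man06} proved that for nilpotent spaces of finite type the $E_\infty$ structure on integral cochains accounts for all of them, and in particular determines the homotopy type.

Friedman, Medina-Mardones and Sinha \cite{FMS21} compared the intersection product of geometric cochains with the cup product at the cochain level, and proposed using geometric cochains to model the homotopy types of manifolds.
Intersection is only partially defined. The route they suggest is to extract from it an $E_\infty$ structure, as was done for piecewise linear chains by McClure \cite{McC06} and Wilson \cite{Wil10}.

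In this paper we show that much less information is enough.
One need not record what the intersections of cycles are, nor any homotopies relating them. It suffices to record when they can be made empty.

Let $M$ be a closed manifold.
We regard a cycle in $M \times T$ as a family of cycles in $M$ with parameter space $T$.
A \textbf{separation problem} on $M$ consists of finitely many classes $a_i \in H^*(M \times T; \Z)$ and closed sets of parameters $F_{ij} \subseteq T$.
It is \textbf{solvable} if the $a_i$ are dual to cycles $W_i$ such that $W_i$ and $W_j$ do not meet over $F_{ij}$.
Any cochain map $f \colon C^*(M) \to C^*(N)$ induces homomorphisms $H^*(M \times T) \to H^*(N \times T)$, and so carries separation problems on $M$ to separation problems on $N$.
Our main result is the following.

\begin{theorem} \label{T: intro}
Let $M$ and $N$ be closed manifolds with $M$ simply connected, and let $f \colon C^*(M; \Z) \to C^*(N; \Z)$ be a cochain map with $f(1) = 1$. The following are equivalent:
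\begin{enumerate}
\item $f$ is cochain homotopic to $g^*$ for a continuous map $g \colon N \to M$.
\item $f$ carries solvable separation problems to solvable separation problems.
\end{enumerate}
In particular, two simply connected closed manifolds are homotopy equivalent if and only if there is a cochain homotopy equivalence between them that preserves $1$ and satisfies (2).
\end{theorem}

No compatibility of $f$ with cup products or with any cohomology operation is assumed.
We will see that a single separation problem, depending only on $M$ and $N$, suffices to test all $f$.

The idea behind this problem is simple.
Following Lefschetz \cite{Lef26}, represent $f$ by a cycle $W$ in $N \times M$, the graph of a multivalued map.
This map is single-valued when the two copies of $W$ in $N \times M \times M$ meet only over the diagonal of $M$.
That is not a separation problem, since it asks for the two cycles to be copies of the same $W$, and we may only prescribe their homology classes.
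Unrelated cycles in those classes that meet only over the diagonal give much less, although they do show that $f$ preserves cup products.
We prove that the loss is recovered by using $r$ cycles in place of two, for $r$ large, with the $r$ factors of $M$ suspended by very different amounts.

The proof has three steps.
First, intersecting the cycles indexed by a subset $S \subseteq \{1, \dots, r\}$ gives a cochain map $\varphi_S \colon C^*(M) \to C^*(N)$. These maps satisfy $\varphi_{S \sqcup S'}(\alpha \sms \beta) \simeq \varphi_S(\alpha) \sms \varphi_{S'}(\beta)$ coherently.
Second, for $r$ infinite such a system is the same as a map of $E_\infty$-algebras, even though no symmetry among the cycles has been assumed.
Third, since only finite $r$ is available geometrically, we pass to infinite $r$ through an ultrapower of $\Z$, and we extend Mandell's theorem to those coefficients.

The second step is a discrete relative of the description of $E_n$-algebras as locally constant factorization algebras \cite[Section 5.4.5]{HA}, \cite{CG17}. It is also related to the commutative models indexed by finite sets and injections of Richter and Sagave \cite{RS20}.
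The third step uses the $p$-adic theorem of \cite{Man01} as an input and follows the arithmetic square strategy of \cite{Man06}.

There are two refinements of Theorem~\ref{T: intro} that we do not obtain.
Our argument gives no bound on the number $r$ of cycles.
We also do not know whether the theorem remains true if each $F_{ij}$ is required to be empty or all of $T$.

In Section~\ref{S: separation} we define separation problems and construct the ones we need.
Section~\ref{S: multilinear} develops the algebra that describes the maps $\varphi_S$, and Section~\ref{S: ultrapower} treats cochains over an ultrapower.
These are combined in Section~\ref{S: realization} to prove the main theorem.

\section{Separation problems} \label{S: separation}

Polyhedra are compact, manifolds are smooth, and coefficients are integral unless indicated.
We regard cochains as objects of the derived $\infty$-category $D(\Z)$, graded cohomologically.
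For polyhedra $M$ and $N$ we write
\begin{equation*}
E(M,N) = \Hom_{D(\Z)}\big(C^*(M), C^*(N)\big).
\end{equation*}
This is the finitely generated group of homotopy classes of maps between simplicial, or cubical, cochain complexes.
An element $f$ is \textbf{unital} if it sends $1 \in H^0(M)$ to $1 \in H^0(N)$.

\subsection{Supports and geometric cochains}

A class in $H^*(Q)$ is \textbf{supported} on a closed set $Z \subseteq Q$ if it restricts to zero on $Q \setminus Z$.

\begin{definition} \label{D: separation}
A \textbf{separation problem} on a polyhedron $N$ consists of a polyhedron $T$, homogeneous classes $a_1, \dots, a_r \in H^*(N \times T)$, and closed sets $F_{ij} = F_{ji} \subseteq T$ for $1 \leq i, j \leq r$.
A \textbf{solution} is a family of closed sets $Z_i \subseteq N \times T$ such that $a_i$ is supported on $Z_i$ and
\begin{equation} \label{E: disjoint}
Z_i \cap Z_j \cap (N \times F_{ij}) = \emptyset \qquad \text{for all } i, j.
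\end{equation}
\end{definition}

We allow $i = j$ for convenience only. Such a condition can be expressed as disjointness from an additional class $1$, whose only support is the whole space.
By compactness, sufficiently small neighborhoods of the sets in a solution still satisfy \eqref{E: disjoint}.

For a closed manifold $N$ this is the notion described in the Introduction.
First, we may always take $T$ to be a closed manifold. Indeed, $T$ is a retract of the double of a smooth regular neighborhood in a Euclidean space, and a problem is solvable if and only if its pullback along the retraction is.
Second, let $Q = N \times T$ be a closed manifold and $Z \subseteq Q$ a compact submanifold of codimension zero.
By Poincar\'e--Lefschetz duality, a class is supported on $Z$ exactly when it is dual to a smooth cycle in $Z$, with coefficients twisted by the orientations of $Q$.
Such a cycle is a geometric cocycle in the sense of \cite{FMS21, FMS22}.
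Every closed subset of $Q$ has arbitrarily small neighborhoods $Z$ of this kind, so a problem is solvable if and only if it is solved by the images of cycles.

An element $f \in E(M,N)$ induces homomorphisms $f_T \colon H^*(M \times T) \to H^*(N \times T)$ through the K\"unneth equivalence $C^*(M \times T) \simeq C^*(M) \otimes C^*(T)$.
If $\cG = (T, a_i, F_{ij})$ is a separation problem on $M$, we write $f\cG$ for the problem $(T, f_T(a_i), F_{ij})$ on $N$.

\begin{lemma} \label{L: easy direction}
If $\cG$ is solvable and $g \colon N \to M$ is continuous, then $g^*\cG$ is solvable.
\end{lemma}

\begin{proof}
Take the preimage of a solution under $g \times \mathrm{id}_T$.
\end{proof}

\subsection{Graph problems} \label{SS: graph}

Let $M \subset \R^m$ be a closed connected oriented manifold of dimension $d$.
Fix $\epsilon > 0$ and a retraction $\rho$ of the open $\epsilon$-neighborhood of $M$ onto $M$.
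For any polyhedron $N$, Poincar\'e duality gives an isomorphism
\begin{equation} \label{E: duality}
H^d(N \times M) \longrightarrow E(M,N), \qquad \gamma \longmapsto \Big(\alpha \mapsto \int_M \gamma \sms \mathrm{pr}_M^* \alpha \Big),
\end{equation}
which is natural in the complex $C^*(N)$.
The identity of $C^*(M)$ corresponds to the diagonal class $\delta \in H^d(M \times M)$, the image of a Thom class of the diagonal. Hence $f$ corresponds to $f_M(\delta)$.

Given integers $r \geq 1$ and $P > d$, put $p_i = 2^i P$ for $1 \leq i \leq r$.
Let
\begin{equation*}
T_i = M_+ \wedge S^{p_i - d} = (M \times \R^{p_i - d}) \cup \{\ast\}, \qquad T = T_1 \times \dots \times T_r.
\end{equation*}
For $t \in T$ with $t_i \neq \ast$, let $x_i(t) \in M$ be the first coordinate of $t_i$.

\begin{definition}
The \textbf{graph problem} $\cG(r,P)$ is the following separation problem on $M$ with parameter space $T$.
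Its classes $\delta_i \in H^{p_i}(M \times T)$ are the pullbacks of the suspensions of $\delta$ in $\widetilde H^{p_i}(M_+ \wedge T_i)$. The set $F_{ij}$ is the complement of
\begin{equation*}
\big\{t \in T \ \big|\ t_i \neq \ast,\ t_j \neq \ast,\ |x_i(t) - x_j(t)| < \epsilon \big\}.
\end{equation*}
\end{definition}

\begin{lemma} \label{L: graph solvable}
The problem $\cG(r,P)$ is solvable.
\end{lemma}

\begin{proof}
The class $\delta_i$ is supported on $Z_i = \{(y,t) \mid t_i = (y,0)\}$, and on $Z_i \cap Z_j$ we have $x_i(t) = y = x_j(t)$.
\end{proof}

\section{Multilinear algebras} \label{S: multilinear}

Cycles $W_1, \dots, W_r$ in general position can be intersected in any combination in which no cycle is repeated.
In this section we study the algebraic structure that has exactly these products.
Algebras over operads are taken in the $\infty$-categorical sense of \cite{HA}, with values in $D(\Z)$.

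\subsection{Definitions}

Let $I$ be $\overline r = \{1, \dots, r\}$ or $\N = \{1, 2, \dots\}$.

\begin{definition}
The colored operad $\cO_I$ has as colors the finite non-empty subsets of $I$.
It has one operation $(S_1, \dots, S_k) \to S$ if $S$ is the disjoint union of the $S_l$, and none otherwise.
A \textbf{multilinear algebra} on $I$ is an $\cO_I$-algebra.
\end{definition}

Thus a multilinear algebra $\cA$ consists of complexes $\cA_S$ and coherently associative and commutative products $\cA_S \otimes \cA_{S'} \to \cA_{S \sqcup S'}$.
Limits, sifted colimits, and tensor products of multilinear algebras are formed color by color \cite[Section 3.2]{HA}.
The inputs of an operation are distinct colors, so the free algebra on a family of complexes $(V_S)$ involves no homotopy orbits. Its value at $S$ is
\begin{equation} \label{E: free}
\bigoplus_{\{S_1, \dots, S_k\}} V_{S_1} \otimes \dots \otimes V_{S_k},
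\end{equation}
where the sum is over the unordered partitions of $S$.

We will use three kinds of examples.
\begin{enumerate}
\item An $E_\infty$-algebra $A$ gives the \textbf{constant} algebra $cA$, with $(cA)_S = A$, by restriction along the map from $\cO_I$ to the commutative operad.
\item For complexes $V_i$ with $i \in I$, let $\langle V_i \rangle$ be the free algebra on the $V_i$ placed in the colors $\{i\}$. Its value at $S$ is $\bigotimes_{i \in S} V_i$. We have $\langle V_i \rangle \otimes \langle V_i' \rangle \simeq \langle V_i \otimes V_i' \rangle$, and $\langle \Z \rangle \simeq c\Z$ is the unit for the tensor product.
\item For a CW complex $X$ and pointed CW complexes $K_i$, the diagonal of $X$ makes the spaces $X_+ \wedge \bigwedge_{i \in S} K_i$ into an $\cO_I$-coalgebra under smash product. The reduced cochain functor $\rC$ is lax symmetric monoidal, so the cochains on these spaces form a multilinear algebra. It receives a K\"unneth map from $cC^*(X) \otimes \langle \rC(K_i) \rangle$.
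\end{enumerate}

Twice we will appeal to the following consequence of the Barr--Beck theorem \cite[Section 4.7.3]{HA}.
Suppose two $\infty$-categories have forgetful functors to families of complexes that are conservative, preserve sifted colimits, and have left adjoints.
Then a functor between them that commutes with the forgetful functors and preserves free objects is an equivalence.

\subsection{Lifting} \label{SS: lifting}

Multilinear algebras can be built one color at a time.
Define the \textbf{latching object} $L_S \cA$ to be the colimit of $\cA_{S_1} \otimes \dots \otimes \cA_{S_k}$ over the finite poset of partitions of $S$ into $k \geq 2$ blocks.
It depends only on the colors properly contained in $S$, and the products give a map $L_S \cA \to \cA_S$.

\begin{lemma} \label{L: latching}
An algebra on the colors of cardinality at most $n$ is equivalent to an algebra $\cA$ on the colors of cardinality less than $n$, together with a complex $\cA_S$ and a map $L_S \cA \to \cA_S$ for each $S$ of cardinality $n$. This is an equivalence of $\infty$-categories.
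\end{lemma}

\begin{proof}
Since $L_S$ preserves sifted colimits, it suffices to compare free objects.
Let $\cA$ be free on $(V_S)$, and let $\mu$ be a partition of $S$ with at least two blocks.
In the diagram defining $L_S \cA$, the summand of \eqref{E: free} indexed by $\mu$ occurs at the partitions coarser than or equal to $\mu$. These form a poset with least element $\mu$, so the summand occurs once in the colimit.
Hence $L_S \cA \oplus V_S \to \cA_S$ is an equivalence, as required.
\end{proof}

\begin{lemma} \label{L: lifting}
Let $\cA$ be a multilinear algebra on $\overline r$ such that each $\cA_S$ is a perfect complex.
There is an integer $L$ with the following property.
If $u \colon \cD \to \cC$ is a map of multilinear algebras and no cofiber of $u_S$ has cohomology in the degrees $[-L, L]$, then every map $\cA \to \cC$ lifts to $\cD$ up to homotopy.
\end{lemma}

\begin{proof}
The cofibers $G_S$ of the maps $L_S \cA \to \cA_S$ are perfect, and there are finitely many of them.
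Choose $L$ so that each is represented by a complex of free groups in the degrees $[-L, L]$.
We construct the lift, together with the homotopy, by induction on the cardinality of $S$.
By Lemma~\ref{L: latching}, the inductive step asks for a diagonal filler in the square
\begin{equation*}
\begin{tikzcd}[row sep=small]
L_S \cA \arrow[r] \arrow[d] & \cD_S \arrow[d, "u_S"] \\
\cA_S \arrow[r] & \cC_S.
\end{tikzcd}
\end{equation*}
The obstruction is the induced map from $G_S$ to the cofiber of $u_S$, which is null for reasons of degree.
\end{proof}

\subsection{Infinitely many variables}

A multilinear algebra never multiplies a color with itself, so it seems to have no room for Steenrod operations.
They reappear because the poset of ordered pairs of disjoint finite non-empty subsets of $\N$ is contractible and has a free involution.

\begin{proposition} \label{P: infinite}
Let $A$ and $B$ be $E_\infty$-algebras, and let $\varphi \colon cA \to cB$ be a map of multilinear algebras on $\N$ with $\varphi_{\{i\}}(1) = 1$ in $H^0(B)$ for all $i$.
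Then $\varphi \simeq c\psi$ for a map of $E_\infty$-algebras $\psi \colon A \to B$.
\end{proposition}

\begin{proof}
Since $c\Z$ is free on one generator in each color $\{i\}$, the hypothesis allows us to regard $\varphi$ as a map of algebras under $c\Z$.

Let $\cP$ be the operad with the same colors as $\cO_\N$ and with one operation $(S_1, \dots, S_k) \to S$ whenever the $S_l$ are disjoint subsets of $S$, for $k \geq 0$.
The initial $\cP$-algebra restricts to $c\Z$, so restriction is a functor from $\cP$-algebras to multilinear algebras under $c\Z$.
The free $\cP$-algebra on $(V_S)$ is given by the sum \eqref{E: free} taken over all unordered families of disjoint colors contained in $S$.
The free algebra under $c\Z$ is the free multilinear algebra on $(V_S)$ and one further generator in each color $\{i\}$.
These agree, since the complement of $S_1 \cup \dots \cup S_k$ in $S$ has exactly one partition into singletons.
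So restriction is an equivalence, and $\varphi$ is a map of $\cP$-algebras $\pi^* A \to \pi^* B$, where $\pi$ is the map from $\cP$ to the commutative operad.

It remains to show that $\pi^*$ is fully faithful, or equivalently that the counit $\pi_! \pi^* A \to A$ of operadic left Kan extension is an equivalence.
Let $\cE$ be the category whose objects are finite families of colors $(S_j)_{j \in J}$. A morphism to $(S'_{j'})_{j' \in J'}$ is a function $h \colon J \to J'$ such that, for each $j'$, the $S_j$ with $h(j) = j'$ are disjoint subsets of $S'_{j'}$.
By \cite[Section 3.1.3]{HA}, the complex $\pi_! \pi^* A$ is the colimit over $\cE$ of $(S_j)_{j \in J} \mapsto A^{\otimes J}$.
This diagram factors through the category $\mathrm{Fin}$ of finite sets. The one-point set is terminal in $\mathrm{Fin}$, so the colimit over $\mathrm{Fin}$ is $A$.
We therefore need the functor $\cE \to \mathrm{Fin}$ to be cofinal.

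By Quillen's Theorem A \cite[Theorem 4.1.3.1]{HTT}, we must show that for each finite set $K$ the category $K \downarrow \cE$ of pairs $\big((S_j)_{j \in J},\, \kappa \colon K \to J\big)$ is weakly contractible.
It is the increasing union of the full subcategories $K \downarrow \cE_n$ on the objects with all $S_j \subseteq \overline n$. So it suffices to show that the inclusion of each of these is null-homotopic.
Identify $K$ with a subset of $\N$ disjoint from $\overline n$.
For an object of $K \downarrow \cE_n$ we then have morphisms
\begin{equation*}
\big((S_j)_{j \in J},\, \kappa\big) \xrightarrow{\ \mathrm{id}_J\ }
\big((S_j \cup \kappa^{-1}(j))_{j \in J},\, \kappa\big) \xleftarrow{\ \kappa\ }
\big((\{k\})_{k \in K},\, \mathrm{id}_K\big)
\end{equation*}
in $K \downarrow \cE$.
The middle term is a functor of the left one, because $K$ is disjoint from every $S_j$.
Both arrows are natural, because morphisms are determined by their underlying functions.
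The right-hand term is constant, so this is the required null-homotopy.
\end{proof}

\section{Cochains over an ultrapower} \label{S: ultrapower}

Fix a non-principal ultrafilter $\cU$ on $\N$.
The \textbf{ultraproduct} of a sequence of groups, spaces, or algebras $X_r$ is the filtered colimit of the products $\prod_{r \in J} X_r$ over $J \in \cU$.
For a constant sequence it is called the \textbf{ultrapower} and written ${}^*X$.
Let $R = {}^*\Z$. For a finitely generated abelian group $G$ we have ${}^*G = G \otimes R$, and for a polyhedron $N$ the ultrapower of $C^*(N)$ is $C^*(N; R)$.

Throughout this section $M$ is a simply connected polyhedron and $N$ is a polyhedron.
If $K$ is a torsion-free commutative ring, a map $C^*(M) \to C^*(N; K)$ in $D(\Z)$ has a \textbf{class} in $E(M,N) \otimes K$.
Our goal is the following.

\begin{proposition} \label{P: ultrapower}
For every map of $E_\infty$-algebras $\psi \colon C^*(M) \to C^*(N; R)$ there are continuous maps $g_r \colon N \to M$ such that the class of $\psi$ in ${}^*E(M,N)$ is represented by the sequence $(g_r^*)$.
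\end{proposition}

With $\Z$ in place of $R$ this is due to Mandell \cite{Man06}.

\subsection{Points of the cochain algebra}

For a commutative ring $K$, let $U(K)$ be the space of $E_\infty$-algebra maps $C^*(M) \to K$.
Maps from a space $Y$ to $U(K)$ are the same as $E_\infty$-algebra maps $C^*(M) \to C^*(Y; K)$. In particular there is a \textbf{unit} $M \to U(K)$.
We write
\begin{equation*}
K_\Q = K \otimes \Q, \qquad \Zh = \prod_p \Z_p, \qquad \A = \Zh_\Q, \qquad \W = \prod_p W(\overline{\F}_p),
\end{equation*}
where $W$ denotes Witt vectors.
Let $\widehat M$ be the product of the $p$-completions of $M$ \cite{BK72}. Then $\pi_n \widehat M = \pi_n M \otimes \Zh$, and $M \to \widehat M$ is an isomorphism on mod $p$ homology for all $p$.

\begin{theorem}[Mandell] \label{T: Mandell}
The unit $M \to U(\W)$ is equivalent to the completion $M \to \widehat M$.
\end{theorem}

This form of the theorem is obtained as follows.
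The unit $M \to U(\overline{\F}_p)$ is the $p$-completion by \cite{Man01}.
The cotangent complex of $C^*(M; \F_p)$ over $\F_p$ vanishes; see \cite{Man06} and \cite[Section 2.4]{DAG}. Hence $U$ takes the square-zero extensions $W_{n+1}(\overline{\F}_p) \to W_n(\overline{\F}_p)$ to equivalences.
Finally, $U$ preserves limits.

If $K$ is a $\Q$-algebra, then $U(K)$ is the realization with coefficients in $K$ of the Sullivan model of $M$ \cite{Sul77, BG76}.
It is simply connected, and $\pi_n U(K) = \pi_n M \otimes K$ naturally in $M$ and $K$.

\begin{lemma} \label{L: descent}
Two maps $N \to U(\A)$ that become homotopic in $U(\W_\Q)$ are homotopic.
\end{lemma}

\begin{proof}
Let $\mathfrak l$ be a positively graded dg Lie model of finite type for $M$ \cite{Qui69}, and let $\Omega(N)$ be the rational polynomial forms on a triangulation of $N$.
For a $\Q$-algebra $K$, let $\mathfrak g_K = \Omega(N) \otimes K \otimes \mathfrak l$, filtered by the lower central series of $\mathfrak l$. This filtration is finite in each degree.
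Homotopy classes of maps $N \to U(K)$ correspond naturally to gauge equivalence classes of Maurer--Cartan elements of $\mathfrak g_K$ \cite{BG76, Hin97}.

Campos, Petersen, Robert-Nicoud and Wierstra prove the following \cite[Theorem 1.7]{CPRW}.
Let $\mathfrak h \subseteq \mathfrak g$ be complete filtered dg Lie algebras in characteristic zero, with $\mathfrak h$ a retract of $\mathfrak g$ as a filtered dg $\mathfrak h$-module. Then Maurer--Cartan elements of $\mathfrak h$ that are gauge equivalent in $\mathfrak g$ are gauge equivalent in $\mathfrak h$.
Now $W(\overline{\F}_p)$ is the $p$-completion of a free $\Z_p$-module on a basis containing $1$. So $\A$ is a retract of $\W_\Q$ as an $\A$-module, and their theorem applies to $\mathfrak g_\A \subseteq \mathfrak g_{\W_\Q}$.
\end{proof}

\subsection{An arithmetic square}

The ring $R$ is torsion-free, and $\Z/n \to R/n$ is an isomorphism for all $n \geq 1$.
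It follows that $R/\Z$ is uniquely divisible, that there is a ring map $R \to \Zh$, and that
\begin{equation} \label{E: exact}
0 \to R \to \Zh \oplus R_\Q \to \A \to 0
\end{equation}
is an exact sequence of torsion-free groups.

The ultrapower ${}^*M$ is simply connected, with $\pi_n({}^*M) = \pi_n M \otimes R$.
The fiber of the diagonal $M \to {}^*M$ is thus a rational space, so the diagonal is an isomorphism on mod $p$ homology for all $p$.
The maps $M^J \to U(\Z)^J = U(\Z^J) \to U(R)$ assemble to a map $\eta \colon {}^*M \to U(R)$ that extends the unit.

The spaces $U(\Zh)$ and $U(\W)$ are local with respect to the maps that are isomorphisms on mod $p$ homology for all $p$, because $C^*(-; \Zh)$ and $C^*(-; \W)$ invert those maps. The same holds for $\widehat M$.
So there are maps under $M$, unique up to homotopy,
\begin{equation*}
{}^*M \xrightarrow{\ b\ } \widehat M \xrightarrow{\ e\ } U(\Zh).
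\end{equation*}
By uniqueness, $eb$ is homotopic to the composite of $\eta$ with $U(R) \to U(\Zh)$.
By Theorem~\ref{T: Mandell}, the composite of $e$ with $U(\Zh) \to U(\W)$ is an equivalence.

\begin{lemma} \label{L: square}
The square induced by $\eta$ and $e$,
\begin{equation*}
\begin{tikzcd}[row sep=small]
{}^*M \arrow[r] \arrow[d, "b"'] & U(R_\Q) \arrow[d] \\
\widehat M \arrow[r] & U(\A),
\end{tikzcd}
\end{equation*}
is homotopy cartesian.
\end{lemma}

\begin{proof}
All four spaces are simply connected.
Their $n$th homotopy groups are the tensor products of $\pi_n M$ with $R$, $R_\Q$, $\Zh$, and $\A$.
We claim that the maps between these groups are induced by the ring maps.

The groups are generated by elements $\alpha \otimes t$ with $\alpha \in \pi_n M$, and the maps are natural in $M$. So we may assume $M = S^n$.
The fundamental class then gives maps from $U(K)$ to the Eilenberg--Mac\,Lane space of $K$ in degree $n$, naturally in the ring $K$.
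Composing with $\eta$ and $e$ where needed, we obtain a map from the square of $n$th homotopy groups to the square of rings.
It is the identity of $R$, $R_\Q$, and $\A$ by construction.
At the remaining corner it is an additive endomorphism of $\Zh$ fixing $\Z$. This is the identity, since $\Zh/\Z$ is divisible and $\Zh$ has no non-zero divisible subgroup.

This proves the claim.
The lemma follows from the Mayer--Vietoris sequence of a homotopy pullback, because \eqref{E: exact} stays exact after tensoring with $\pi_n M$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: ultrapower}]
Regard $\psi$ as a map $N \to U(R)$. For an $R$-algebra $K$, let $\psi_K$ be its composite with $U(R) \to U(K)$.
Since $\widehat M \to U(\W)$ is an equivalence, there is a map $h \colon N \to \widehat M$ such that $eh$ and $\psi_{\Zh}$ become homotopic in $U(\W)$.
They then become homotopic in $U(\W_\Q)$, and hence in $U(\A)$ by Lemma~\ref{L: descent}.
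By Lemma~\ref{L: square}, the maps $h$ and $\psi_{R_\Q}$ have a common lift $g \colon N \to {}^*M$.

The maps $\eta g$ and $\psi$ become homotopic in both $U(R_\Q)$ and $U(\W)$.
For any finitely generated abelian group $G$ the map
\begin{equation*}
G \otimes R \to (G \otimes R_\Q) \oplus (G \otimes \W)
\end{equation*}
is injective, as one checks on cyclic groups.
So $\eta g$ and $\psi$ have the same class in $E(M,N) \otimes R$.
Since $N$ is a finite complex, $g$ factors through $M^J$ for some $J \in \cU$. If its components are $g_r$, then the class of $\eta g$ is represented by $(g_r^*)$.
The maps $g_r$ with $r \notin J$ can be chosen arbitrarily.
\end{proof}

\section{Realization theorem} \label{S: realization}

\subsection{Statement}

We can now give the full form of Theorem~\ref{T: intro}.

\begin{theorem} \label{T: main}
Let $M$ be a simply connected closed manifold and $N$ a polyhedron.
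There are integers $r$ and $P$ such that the following are equivalent for every unital $f \in E(M,N)$:
\begin{enumerate}
\item $f = g^*$ for a continuous map $g \colon N \to M$.
\item $f\cG$ is solvable for every solvable separation problem $\cG$ on $M$.
\item $f\cG(r,P)$ is solvable.
\end{enumerate}
\end{theorem}

The assumption that $M$ is a manifold is only used to write down the graph problem.

\begin{corollary}
Conditions (1) and (2) are equivalent for any simply connected polyhedron $M$.
Two simply connected polyhedra are homotopy equivalent if and only if some unital equivalence of their cochain complexes satisfies (2).
\end{corollary}

\begin{proof}
Let $M'$ be the double of a smooth regular neighborhood of $M$ in a Euclidean space of large dimension.
It is a simply connected closed manifold, with an inclusion $i \colon M \to M'$ and a retraction $s \colon M' \to M$.
If $f$ satisfies (2), then so does $f i^*$ by Lemma~\ref{L: easy direction}.
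Hence $f i^* = g^*$ for some $g \colon N \to M'$, and $f = f i^* s^* = (sg)^*$.
The last assertion follows from Whitehead's theorem.
\end{proof}

The theorem has content even for $N = S^n$ with $n \geq 1$.
Unital elements of $E(M, S^n)$ are the same as elements of $H_n(M)$. So whether a homology class is spherical is decided by a single question about the disjointness of families of cycles in $S^n$.

\subsection{From disjointness to multiplicativity}

The following proposition contains the geometric part of the argument.

\begin{proposition} \label{P: geometric}
Let $M$ be a closed connected oriented manifold, $N$ a polyhedron, and $r \geq 1$.
For $P$ sufficiently large the following holds for all $f \in E(M,N)$.
If $f\cG(r,P)$ is solvable, then there is a map $\varphi \colon cC^*(M) \to cC^*(N)$ of multilinear algebras on $\overline r$ with $\varphi_{\{i\}} = f$ for every $i$.
\end{proposition}

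\begin{proof}
Write $A = C^*(M)$ and $B = C^*(N)$.
Let $L$ be given by Lemma~\ref{L: lifting} for the algebra $cA$ on $\overline r$, and take any $P > d$ with
\begin{equation} \label{E: P}
2P > L + rd + \dim N.
\end{equation}
We use the notation of Section~\ref{SS: graph}. Put $Q = N \times T$, $a_i = f_T(\delta_i)$, and $p_S = \sum_{i \in S} p_i$.

\smallskip
\emph{Step 1: gluing the coordinates.}
Start with a solution of $f\cG(r,P)$ and a fine triangulation of $Q$.
Let $Z_i$ be the union of the closed simplices that meet the $i$th set of the solution, and let $Y_i$ be the union of those that do not.
For a sufficiently fine triangulation the $Z_i$ still satisfy \eqref{E: disjoint}.
Since $a_i$ vanishes on the subcomplex $Y_i$, it is represented by a map $w_i \colon Q \to K_i = K(\Z, p_i)$ that sends $Y_i$ to the base point.

Choose open sets $O_i \supseteq Z_i$ that also satisfy \eqref{E: disjoint}.
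Then $x_i$ is defined on $O_i$, and $|x_i - x_j| < \epsilon$ on $O_i \cap O_j$.
Let $(\lambda_i)$ be a partition of unity on $Z = \bigcup Z_i$ subordinate to the $O_i$, and define
\begin{equation*}
x = \rho\Big(\sum_j \lambda_j x_j\Big) \colon Z \to M.
\end{equation*}
At a point of $Z_i$ the sum lies in the open $\epsilon$-ball about $x_i$.
So $x$ is well defined, and on $Z_i$ it is homotopic to $x_i$ through the image under $\rho$ of a straight line.

\smallskip
\emph{Step 2: intersecting.}
For each color $S$ define
\begin{equation*}
\theta_S \colon Q_+ \to M_+ \wedge \bigwedge_{i \in S} K_i
\end{equation*}
to be $\big(x, (w_i)_{i \in S}\big)$ on $\bigcap_{i \in S} Z_i$ and the base point on $\bigcup_{i \in S} Y_i$.
These two closed sets cover $Q$, and the definitions agree on their intersection.
The same map $x$ is used for all $S$, so the $\theta_S$ commute strictly with diagonals. That is, they form a map of $\cO_{\overline r}$-coalgebras from the constant coalgebra $Q_+$.

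Apply $\rC$, and precompose with the K\"unneth map and the fundamental classes $\Z[-p_i] \to \rC(K_i)$.
This gives a map of multilinear algebras $cA \otimes \langle \Z[-p_i] \rangle \to cC^*(Q)$. Tensoring with $\langle \Z[p_i] \rangle$, we obtain
\begin{equation*}
\Theta \colon cA \to \cC = cC^*(Q) \otimes \langle \Z[p_i] \rangle, \qquad \cC_S = C^*(Q)[p_S].
\end{equation*}

\smallskip
\emph{Step 3: separating the variables.}
The projections $Q_+ \to N_+ \wedge \bigwedge_{i \in S} T_i$ also form a map of coalgebras. In the same way they give a map of multilinear algebras
\begin{equation*}
u \colon \cD = cB \otimes \big\langle \rC(T_i)[p_i] \big\rangle \to \cC.
\end{equation*}
By the K\"unneth theorem,
\begin{equation*}
\cC_S \simeq \bigoplus_{S' \subseteq \overline r} \Big( B \otimes \bigotimes_{i \in S'} \rC(T_i) \Big)[p_S],
\end{equation*}
and $u_S$ is the inclusion of the summand $S' = S$.
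The summand indexed by $S'$ has its cohomology in the degrees from $p_{S'} - p_S - rd$ to $p_{S'} - p_S + \dim N$.
For $S' \neq S$ we have $|p_{S'} - p_S| \geq 2P$ by uniqueness of binary expansions, so by \eqref{E: P} this range misses $[-L, L]$.
Lemma~\ref{L: lifting} therefore lifts $\Theta$ to a map $\Theta' \colon cA \to \cD$.

Integration over $M$ gives maps $\rC(T_i)[p_i] \simeq C^*(M)[d] \to \Z$, and hence a map of multilinear algebras $\cD \to cB \otimes \langle \Z \rangle \simeq cB$.
Let $\varphi$ be its composite with $\Theta'$.

\smallskip
\emph{Step 4: identifying $\varphi_{\{i\}}$.}
Let $Q_i \subset Q$ be the set where $t_i = \ast$. It is disjoint from $Z_i$, so $w_i$ factors through $Q/Q_i$.
By Step 1, the map $\theta_{\{i\}}$ is homotopic to
\begin{equation*}
Q_+ \to Q/Q_i \xrightarrow{(x_i,\, \mathrm{id})} M_+ \wedge Q/Q_i \xrightarrow{\mathrm{id} \wedge w_i} M_+ \wedge K_i.
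\end{equation*}
Since $Q_i$ is a retract of $Q$, the map $H^*(Q, Q_i) \to H^*(Q)$ is injective. So the pointed homotopy class of $w_i \colon Q/Q_i \to K_i$ is determined by $a_i$.
It is thus the projection to $N_+ \wedge T_i$ followed by a map representing the suspension of $f_M(\delta)$.
It follows that $\Theta_{\{i\}}$ is the composite of $u_{\{i\}}$ with
\begin{equation*}
A \to C^*(N \times M)[d] \simeq \cD_{\{i\}}, \qquad \alpha \mapsto f_M(\delta) \sms \mathrm{pr}_M^* \alpha.
\end{equation*}
As $u_{\{i\}}$ is split injective, this last map is $\Theta'_{\{i\}}$.
Integrating over $M$ and using \eqref{E: duality} gives $\varphi_{\{i\}} = f$.
\end{proof}

For example, let $r = 2$ and let $f$ be unital. In cohomology we have $\varphi_{\{1,2\}}(\alpha \sms \beta) = f(\alpha) \sms f(\beta)$.
Taking $\beta = 1$ shows that $\varphi_{\{1,2\}} = f$, so $f$ preserves cup products.

\subsection{The proof of Theorem \ref{T: main}}

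Condition (1) implies (2) by Lemma~\ref{L: easy direction}. Condition (2) implies (3), for all $r$ and $P$, by Lemma~\ref{L: graph solvable}.

Orient $M$, and for each $r$ choose an integer $P_r$ as in Proposition~\ref{P: geometric}.
We show that (3) implies (1) for at least one of the pairs $(r, P_r)$.
Suppose not.
Then for every $r$ there is a unital $f_r \in E(M,N)$ such that $f_r\cG(r, P_r)$ is solvable but $f_r$ is not induced by a continuous map.
Write $A = C^*(M)$ and $B = C^*(N)$.
Proposition~\ref{P: geometric} gives maps $\varphi^r \colon cA \to cB$ of multilinear algebras on $\overline r$ with $\varphi^r_{\{i\}} = f_r$ for all $i \leq r$.

Let $B^{(r)}$ be the multilinear algebra on $\N$ that agrees with $cB$ on the colors contained in $\overline r$ and is zero on the others.
By Lemma~\ref{L: latching}, this algebra exists, and a map into it is the same as a map of the restrictions to $\overline r$.
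So we may regard $\varphi^r$ as a map $cA \to B^{(r)}$ of multilinear algebras on $\N$.
We also have canonical maps $cB \to B^{(r)}$.
In any fixed color these are equivalences for all but finitely many $r$. They therefore identify the ultraproduct of the $B^{(r)}$ with $c({}^*B) = cC^*(N; R)$.

The $\varphi^r$ now assemble to a map
\begin{equation*}
\varphi \colon cC^*(M) \to cC^*(N; R)
\end{equation*}
of multilinear algebras on $\N$. For each $i$, the class of $\varphi_{\{i\}}$ in ${}^*E(M,N)$ is represented by the sequence $(f_r)$.
In particular $\varphi_{\{i\}}(1) = 1$.
By Proposition~\ref{P: infinite}, there is a map of $E_\infty$-algebras $\psi \colon C^*(M) \to C^*(N; R)$ whose class is represented by $(f_r)$.
By Proposition~\ref{P: ultrapower}, that class is also represented by $(g_r^*)$ for continuous maps $g_r \colon N \to M$.
Hence $f_r = g_r^*$ for all $r$ in some member of $\cU$, contrary to the choice of the $f_r$.
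\hfill\qedsymbol

\end{document}
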